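\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\Hol}{\mathrm{Hol}}\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Ac}{\mathcal A}\newcommand{\Ic}{\mathcal I}\newcommand{\Nc}{\mathcal N}
\newcommand{\Oc}{\mathcal O}\newcommand{\Pc}{\mathcal P}\newcommand{\Qc}{\mathcal Q}
\newcommand{\Rc}{\mathcal R}\newcommand{\Sc}{\mathcal S}\newcommand{\Tc}{\mathcal T}
\newcommand{\Uc}{\mathcal U}\newcommand{\af}{\mathfrak a}\newcommand{\mf}{\mathfrak m}
\newcommand{\ee}{\mathrm e}\newcommand{\dd}{\,\mathrm d}
\newcommand{\bx}{\mathbin{\square}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\res}{res}\DeclareMathOperator{\rk}{rk}
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{ex}[deff]{Example}
\theoremstyle{plain}
\newtheorem{teo}[deff]{Theorem}
\newtheorem{lem}[deff]{Lemma}
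\newtheorem{prop}[deff]{Proposition}
\newtheorem{cor}[deff]{Corollary}

\title[Affinely Invariant Spaces]{Affinely Invariant Spaces of Holomorphic Functions on Arbitrary Symmetric Siegel Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the strongly decent semi-Hilbert spaces of holomorphic functions on an arbitrary symmetric Siegel domain in which the weighted action of the affine group is bounded. This was known for irreducible tube domains and in rank one. As an application, we describe the M\"obius-invariant spaces of Dirichlet type on non-tube domains and prove that they are irreducible under the affine group. We also show that strong decency may be weakened to decency for the M\"obius group of the ball, but not in general.
\end{abstract}
\maketitle

\section{Introduction}

Arazy and Fisher~\cite{AF} characterized the Dirichlet space of the unit disc, among semi-Hilbert spaces of holomorphic functions, by its M\"obius invariance. Results of this kind require some link between the seminorm of a space $H\subseteq\Hol(D)$ and the topology of compact convergence. Following Rubel and Timoney~\cite{RT}, $H$ is called \emph{decent} if some non-zero element of its dual extends continuously to $\Hol(D)$. Following Calzi and Peloso~\cite{CP}, it is called \emph{strongly decent} if the functionals which so extend are dense in the dual.

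On an irreducible symmetric domain $D$ of rank $r$ and genus $g$, the identity component $G_0$ of the group of biholomorphisms has the ray representations
\[
U_\lambda(\phi)f=(f\circ\phi^{-1})(J\phi^{-1})^{\lambda/g},\qquad \lambda\in\R .
\]
There are two families of invariant spaces: the reproducing kernel Hilbert spaces $\Ac_\lambda$, for $\lambda$ in the Wallach set~\cite{VR}, and a sequence of non-Hausdorff spaces $H_\lambda$ of Dirichlet type~\cite{FK1}. See~\cite{Ar} and~\cite[Theorem 4.8]{C} for their uniqueness.

When $D$ is realized as a Siegel domain, the identity component $\Aff_0$ of its affine group is already transitive, and one may ask for all the spaces which are invariant under this smaller group. Reproducing kernel Hilbert spaces were treated by Ishi~\cite{I}. Strongly decent semi-Hilbert spaces were classified by Calzi and Peloso~\cite{CP} when $r=1$, and by Calzi~\cite[Theorem 3.23]{C} on irreducible tube domains. In the latter case each of them is, up to enlarging its null space, the inverse image of some $\Ac_\mu$ under a power of the Cayley operator. The non-tube domains of higher rank were left open. So was the question whether $\Aff_0$ acts irreducibly on the Hausdorff space associated with $H_\lambda$ on those domains.

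\medskip

In this paper we solve the classification problem on every symmetric Siegel domain, irreducible or not (Theorems~\ref{main} and~\ref{red}). The irreducible building blocks are indexed by an explicit finite ordered set $\Tc_\lambda$. A family of blocks occurs together in one space if and only if it is an antichain. We also determine, by algebraic conditions, which null spaces go with a given family. On irreducible tube domains $\Tc_\lambda$ is a chain, and we recover Calzi's theorem. On non-tube domains there are new blocks, and one space may combine blocks whose spectra lie on different boundary orbits of the cone (Example~\ref{mix}).

It follows that $H_\lambda$ is always affinely irreducible, and we obtain a description of it of Paley--Wiener type (Theorem~\ref{mob}). Finally, we consider the question, raised in~\cite{CP,C}, whether decency could replace strong decency. For the affine group the answer is negative already on the half-plane. For the M\"obius group it is positive in rank one, and negative in general.

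As for the methods, we do not reduce to scalar reproducing kernels as in~\cite{CP,C}. We encode a space by a hermitian form on an ideal of differential operators, and analyse this form by Mackey's little group method and the Fock decomposition familiar from~\cite{VR}. The resulting forms live on the fibres of the ideal. We compute these fibres by restricting to Peirce $0$-spaces, a device used by Upmeier~\cite{U1,U2} for ideals invariant under the full linear group of the bounded realization. The description of closed invariant subspaces and the use of amenability are taken from~\cite{CP,C}.

Section~\ref{s2} contains the notation and the algebraic lemmas, and Section~\ref{s3} the classification. Section~\ref{s4} deals with M\"obius-invariant spaces, and Section~\ref{s5} with decency. Numbered references to~\cite{C} follow its arXiv version.

\section{Preliminaries}\label{s2}

\subsection{General Notation}
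We refer to~\cite{L,FK2} for the facts recalled here. Except in Subsection~\ref{sred}, $Z$ is a simple positive hermitian Jordan triple system of rank $r$, and $K$ is the identity component of its automorphism group. We write $x\bx y=\{x,y,\,\cdot\,\}$. For a tripotent $c=\{c,c,c\}$, we denote by $Z_\alpha(c)$, $\alpha=0,\frac12,1$, the eigenspaces of $c\bx c$. The scalar product satisfies $(x\bx y)^*=y\bx x$, and primitive tripotents have norm $1$.

Fix a frame $e_1,\dots,e_r$ with sum $e$. Set $E=Z_{1/2}(e)$ and $F_\C=Z_1(e)$, where $F$ is a Euclidean Jordan algebra of dimension $m=r+ar(r-1)/2$, with cone $\Omega$ and determinant $\Delta$. Points of $Z=E\oplus F_\C$ are written $w=\zeta+z$ or $\omega=\eta+\xi$, and $\Delta(\omega)=\Delta(\xi)$. For $\zeta,v\in E$ put $\Phi(\zeta,v)=2\{\zeta,v,e\}$ and $R(\xi)v=2\{\xi,e,v\}$, so that $(\Phi(\zeta,v)|\xi)=(\zeta|R(\xi)v)$ for $\xi\in F$. Every irreducible symmetric Siegel domain is linearly equivalent to a convex domain
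\[
D=\{w\in Z: z+z^*-\Phi(\zeta,\zeta)\in\Omega\}.
\]

We have $\Aff_0=\Nc\rtimes L$. The nilpotent group $\Nc$ consists of the maps
\[
w\mapsto w+\Phi(\zeta,v)+v+ix+\tfrac12\Phi(v,v),\qquad v\in E,\ x\in F.
\]
The linear group $L=L^*$ equals $M\exp(F\bx e)$, where $M\subseteq K$ is the stabilizer of $e$ in $L$. Extend the character $\chi(g)=\Delta(ge)$ of $L$ trivially to $\Nc$, and set
\[
\Uc_\lambda(\phi)f=\chi(\phi)^{-\lambda/2}f\circ\phi^{-1},\qquad \phi\in\Aff_0.
\]
This agrees with $U_\lambda(\phi)$ up to a unimodular constant. The adjoints of the linear parts of the elements of $\Aff_0$ form a connected group $Q$, with Lie algebra $\mathfrak q$. It is generated by $L$ and by the maps
\[
\tau_v=\exp(2v\bx e)\colon \omega\mapsto\omega+R(\xi)v,\qquad v\in E.
\]
We have $g\tau_vg^{-1}=\tau_{g^{*-1}v}$ for $g\in L$, and we set $\chi(\tau_v)=1$.

Take $c=c_\ell=e_1+\dots+e_\ell$, $0\le\ell\le r$. Then $Z_c=Z_0(c)$ is a simple triple with frame $e_{\ell+1},\dots,e_r$ (or is zero), and the objects attached to it carry the subscript $c$. The operator $R(c)$ is the orthogonal projector of $E$ onto $E\ominus E_c$, and $\Delta(c+y)=\Delta_c(y)$ for $y\in Z_c$. We shall use the following facts.
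\begin{itemize}
\item[(J1)] Since derivations are inner, every element of $K_c$, $L_c$ or $Q_c$ extends to an element of $K$, $L$ or $Q$ which is the identity on $Z_1(c)$. The value of $\chi$ is preserved.
\item[(J2)] If $v\in Z_\alpha(c)$ and $\alpha\ne0$, then $v\bx c\in\mathfrak q+i\mathfrak q$, and $(v\bx c)(c+y)=\alpha v$ for $y\in Z_c$. The $v\bx c$ with $v\in(E+F)\cap Z_c^\perp$ form a complement in $\mathfrak q$ to the Lie algebra of the stabilizer of $c$.
\item[(J3)] The stabilizer of $c$ in $Q$ is generated by its intersection with $M$, by $\exp(F_c\bx e)$, by the $\exp(c\bx x)$ with $x\in F\cap Z_{1/2}(c)$, and by the $\tau_v$ with $v\in E_c$.\footnote{If $h\in L$ fixes $c$, the polar decomposition of $h$ shows that the $Z_1(c)$-component of $(he)^{-1}$ is $c$. The Gauss decomposition of $(he)^{-1}$ (cf.~\cite[\S VI.3]{FK2}) then gives $h\in\exp(c\bx x)\exp(F_c\bx e)M$.}
\end{itemize}

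\subsection{Measures}
Fix $\lambda\in\R$. The closed cone $\overline\Omega$ is the disjoint union of the orbits $\Oc_\ell=Lc_\ell$. For $\ell<r$, let $\sigma_\ell$ be the Riesz measure on $\Oc_\ell$, whose Laplace transform is $\Delta^{-\ell a/2}$ (cf.~\cite[Chapter VII]{FK2}). Let $\sigma_r=\Delta^{\lambda-m/r}\dd\xi$ on $\Omega$. Set
\[
N_\ell=\ell a/2-\lambda\quad(\ell<r),\qquad N_r=0.
\]
Then $N_{r-1}=m/r-1-\lambda$, and $\sigma_\ell(gX)=\chi(g)^{\lambda+N_\ell}\sigma_\ell(X)$ for $g\in L$.

For $\xi\in\overline\Omega$, let $\gamma_\xi$ be the image under $R(\xi)^{1/2}$ of the Gaussian probability measure on $E$ with density proportional to $\ee^{-|\eta|^2}$. Define $\nu_\ell$ on the orbit $Qc_\ell$ by $\mathrm d\nu_\ell(\eta+\xi)=\mathrm d\gamma_\xi(\eta)\dd\sigma_\ell(\xi)$. If $\phi(w)=gw+w_0$ belongs to $\Aff_0$, then
\begin{equation}\label{nu}
(g^*)_\#\big(\ee^{-2\operatorname{Re}(\,\cdot\,|w_0)}\nu_\ell\big)=\chi(\phi)^{-\lambda-N_\ell}\nu_\ell .
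\end{equation}
For $\phi\in L$ this follows from $g_\#\gamma_\xi=\gamma_{g\xi}$, and for $\phi\in\Nc$ by completing the square in the Gaussian density.

\subsection{Polynomials and Invariant Ideals}
Let $\Pc$ be the space of holomorphic polynomials on $Z$, with the Fischer scalar product. Composition with $g$ and composition with $g^*$ are adjoint to each other. Put $u_v(\omega)=(\omega|v)$ for $v\in Z$, and $\delta_vp=\frac{\mathrm d}{\mathrm ds}\big|_{0}\,p\circ\tau_{sv}$ for $v\in E$. The $\delta_v$ commute, and they lower the degree in $\eta$ and raise the degree in $\xi$ by one.

We say that $p$ has \emph{$i$-th weight} $d$ if $p\circ\exp(2se_i\bx e)=\ee^{sd}p$ for $s\in\R$. An ideal $I$ of $\Pc$ is \emph{invariant} if it is stable under composition with $Q$. It is then graded by the degrees in $\eta$ and $\xi$, and by the weights. Denoting by $\mf_\omega$ the maximal ideal of $\omega$, we set
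\[
I^+=\mf_0I+\sum_{v\in E}\delta_vI .
\]

Recall from~\cite[Theorem 2.1]{FK1} that $\Pc$ is the sum of the inequivalent irreducible $K$-modules $\Pc_{\mathbf s}$ generated by the conical polynomials $\Delta^{\mathbf s}$, where $s_1\ge\dots\ge s_r\ge0$. The largest $i$-th weight in $\Pc_{\mathbf s}$ is $2s_1$. Moreover, $\Pc_{\mathbf s}$ vanishes on all elements of rank $<r$ if and only if $s_r\ge1$.

Let $\Qc=\Pc_{(1,\dots,1)}$, let $\Ic$ be the ideal it generates, and let $\Rc$ be the space of elements of $\Qc$ which do not depend on $\xi$. We write $\Qc^j$ and $\Rc^j$ for the spans of $j$-fold products, with $\Qc^0=\Rc^0=\C$. We shall use the invariant ideals
\[
\af_{k,j}=\Delta^k\Ic^j,\qquad k,j\in\N=\{0,1,\dots\}.
\]

\begin{lem}\label{LS}
For $N\in\R$, let $\Sc_N$ be the set of $p\in\Pc$ such that $p\circ\exp(x\bx e)=\ee^{N\tr x/2}p$ for every $x\in F$. Then
\[
\Sc_N=\bigoplus_{2k+j=N}\Delta^k\Rc^j,
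\]
and the non-zero summands are irreducible and pairwise inequivalent under $M$. In addition, $\Rc_{c_\ell}\neq0$ if and only if $r-\ell\le\rk E$, for $\ell<r$.
\end{lem}

\begin{proof}
An element $p$ of $\Sc_N$ is determined by $\tilde p(\eta)=p(\eta+e)$. This polynomial is invariant under the intersection $M'$ of $M$ with the group generated by $\exp(F\bx e)$. If $E=0$, the lemma follows at once. Otherwise there are three cases.
\begin{itemize}
\item $Z=\C^{r\times(r+b)}$ and $E=\C^{r\times b}$, of rank $\min(r,b)$. Here $M'=SU(r)$. Its invariants are generated by the $r\times r$ minors of $\eta$, which span $\Rc$, and $\Rc^j$ is zero or irreducible under $U(b)\subseteq M$.
\item $Z$ is the space of skew-symmetric matrices of order $2r+1$, $r\ge2$, and $E=\C^{2r}$, of rank $1$. Here $M'=Sp(r)$ has only constant invariants, and $\Rc=0$.
\item $Z$ is exceptional of dimension $16$, $r=2$, and $E=\C^8$, of rank $2$. Here $M'=Spin(7)$. Its invariants are generated by a quadratic form, which spans $\Rc$.
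\end{itemize}
In each case $\Rc\subseteq\Sc_1$ and $\Delta\in\Sc_2$. The rotations $\eta\mapsto\ee^{i\theta}\eta$ belong to $M$, so we may assume that $\tilde p\in\Rc^j$. Then $p=\Delta^{(N-j)/2}\tilde p$ on $E+\Omega$, which forces $(N-j)/2\in\N$. The same rotations distinguish the summands. The last assertion follows from the list, since $Z_{c_{r-1}}$ has rank one and, in the first two cases, $Z_c$ belongs to the same series as $Z$.
\end{proof}

For $c=c_\ell$, define $\res_c\colon\Pc\to\Pc(Z_c)$ by $(\res_cp)(y)=p(c+y)$, and write $I_c=\res_cI$. By (J1), $I_c$ is invariant if $I$ is. Moreover, $\res_c$ commutes with $\delta_v$ for $v\in E_c$, and preserves the $i$-th weights for $i>\ell$.

\begin{lem}\label{La}
For $\ell<r$, $\res_c$ maps $\af_{k,j}$ onto the corresponding ideal of $Z_c$. If $W=\Delta^k\Rc^j\ne0$, then:
\begin{enumerate}
\item $\af_{k,j}$ is the smallest invariant ideal containing $W$, and $W\perp\af_{k,j}^+$;
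\item if $k'>k$ or $k'+j'>k+j$, then $\af_{k',j'}\perp W$;
\item if $k'\ge k$, $k'+j'\ge k+j$ and $(k',j')\ne(k,j)$, then $\af_{k',j'}\subseteq\af_{k,j}^+$.
\end{enumerate}
\end{lem}

\begin{proof}
The space $\res_c\Qc$ is $K_c$-invariant, contains $\Delta_c$, has weights at most $2$, and vanishes on the elements of non-maximal rank. Hence it equals $\Qc_c$, which gives the first assertion.

Similarly, $\Qc^j$ has degree $rj$ and weights at most $2j$, so it is the irreducible module $\Pc_{(j,\dots,j)}$. The complexified Lie algebra of $K$ is the sum of $E\bx e$, $e\bx E$ and the centralizer of $e\bx e$. The last two preserve $\Rc^j$. By the Poincar\'e--Birkhoff--Witt theorem, $\Qc^j$ is therefore generated by $\Rc^j$ under the $\delta_v$. As $\delta_v\Delta=0$, this proves the first half of (1).

The second half of (1), and (2), follow by comparing degrees: $W$ has total degree $r(k+j)$ and degree $rk$ in $\xi$. In (3), if $k'+j'>k+j$, then $\af_{k',j'}\subseteq\Delta^k\Ic^{j+1}\subseteq\mf_0\af_{k,j}$. Otherwise $k'>k$, and $\Delta^{k'-k}\Qc^{j'}$ is a subspace of $\Qc^j$ with no component of degree $0$ in $\xi$. It is thus contained in $\sum_v\delta_v\Qc^j$.
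\end{proof}

\begin{lem}\label{Lslice}
Let $I,J$ be invariant ideals, and $c=c_\ell$.
\begin{enumerate}
\item If $p\in I$ and $\res_cp=0$, then $p\in\mf_cI$.
\item If $J_c\subseteq I_c$, then $uJ\subseteq I$ for some $u\in\Pc$ with $u(c)\ne0$.
\item If $p\in I$ and $v\in Z_c^\perp$, then the restriction under $\res_c$ of the derivative of $p$ along $v$ belongs to $I_c$.
\end{enumerate}
\end{lem}

\begin{proof}
The ideal $I$ is stable under the linear vector fields in $\mathfrak q+i\mathfrak q$, so (3) follows from (J2). Also by (J2), the map $(v,y)\mapsto\exp(v\bx c)(c+y)$, defined on $Z_c^\perp\times Z_c$, gives local coordinates at $c$.

Let $(A,\mf)$ be the local ring of holomorphic germs at $c$. Let $\tilde I$ be the ideal of $A$ generated by the elements of $I_c$, viewed as functions of $y$. For $p\in I$ we have $p\circ\exp(v\bx c)=\sum_ia_i(v)p_i$, with finitely many $p_i\in I$ and entire $a_i$. Hence $p\in\tilde I$, and $p\equiv(\res_cp)(y)$ modulo $\mf\tilde I$. Nakayama's lemma gives $IA=\tilde I$.

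In (1) we thus get $p\in\mf_cIA$, and in (2) we get $JA\subseteq IA$. Both assertions follow, because $A$ is faithfully flat over the localization of $\Pc$ at $c$ and $I/\mf_cI$ is supported at $c$.
\end{proof}

\subsection{Decent and Saturated Spaces}
For $p\in\Pc$, define the constant coefficient operator $\partial_p$ by $\partial_p\ee^{-(\,\cdot\,|\omega)}=\overline{p(\omega)}\,\ee^{-(\,\cdot\,|\omega)}$. If $\phi$ is affine with linear part $g$, then
\begin{equation}\label{chain}
\partial_p(f\circ\phi)=(\partial_{p\circ g^*}f)\circ\phi .
\end{equation}
Set $V(I)=\{f\in\Hol(D):\partial_pf=0\text{ for all }p\in I\}$. The next lemma is essentially contained in~\cite[Section 7]{CP}.

\begin{lem}\label{LV}
The map $I\mapsto V(I)$ is a bijection from the invariant ideals onto the closed $\Aff_0$-invariant subspaces of $\Hol(D)$.
\end{lem}

\begin{proof}
By~\eqref{chain}, $V(I)$ is invariant. Being graded, $I$ is the annihilator of $V(I)\cap\Pc$, so the map is injective.

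Let $V$ be closed and invariant, and let $I=\{p:\partial_pV=0\}$. The complexified Lie algebra of $\Nc$ contains all constant vector fields, so $V$ is stable under every $\partial_p$. By analytic continuation from $iF$, it is stable under translation by $\epsilon e$, $\epsilon>0$.

Given $f\in\Hol(D)$, write $f(\epsilon e+s\zeta+s^2z)=\sum_ds^df_d(w)$ for small $s$, with $f_d\in\Pc$. When a continuous functional on $\Hol(D)$ is applied to the left-hand side, the result is real analytic in $s\ge0$. By the Hahn--Banach theorem, $f(\epsilon e+\cdot\,)\in V$ if and only if every $f_d\in V$. Hence the graded spaces $I$ and $V\cap\Pc$ are each other's annihilators. If $f\in V(I)$, then $I$ annihilates every $f_d$, so $f(\epsilon e+\cdot\,)\in V$. Letting $\epsilon\to0$ gives $f\in V$.
\end{proof}

The \emph{null space} of a semi-Hilbert space $H\subseteq\Hol(D)$ is the kernel $V$ of its seminorm, and $H$ is \emph{non-trivial} if $H\ne V$. By~\cite[Proposition 2.13]{CP}, $H$ is strongly decent and \emph{saturated} precisely when $V$ is closed in $\Hol(D)$ and the map $H\to\Hol(D)/V$ is continuous. Every invariant strongly decent space becomes saturated when a suitable closed invariant subspace is added to it and given the zero seminorm; see also~\cite[Subsection 2.8]{C}.

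Let $H$ be strongly decent and saturated, with null space $V(I)$. For $p\in I$ and $w\in D$ there is $\kappa_{p,w}\in H/V(I)$ such that
\[
\partial_pf(w)=\langle f|\kappa_{p,w}\rangle\qquad(f\in H).
\]
It is linear in $p$ and antiholomorphic in $w$. We call $B_H(p)=\|\kappa_{p,e}\|^2$ the \emph{dual form} of $H$.

Conversely, given a positive semi-definite hermitian form $B$ on $I$, let $H(I,B)$ be the space of $f\in\Hol(D)$ such that
\[
|\partial_pf(e)|\le C\,B(p)^{1/2}\qquad\text{for every }p\in I,
\]
with the least such $C$ as seminorm. Then
\begin{equation}\label{HB}
H=H(I,B_H),\quad\text{with the same seminorm.}
\end{equation}
Indeed, since $I$ is an ideal, $\partial_pf(e)=0$ for all $p\in I$ only if $f\in V(I)$. Thus the $\kappa_{p,e}$ are dense in $H/V(I)$, and~\eqref{HB} follows from the Riesz representation theorem.

\section{Affinely Invariant Spaces}\label{s3}

\subsection{The Classification}

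\begin{deff}
The set of \emph{types} $\Tc_\lambda$ consists of a symbol $\infty$ and of the \emph{finite types}. These are the triples $(\ell,k,j)\in\N^3$ such that
\[
\ell<r,\qquad \lambda+2k+j=\ell a/2,\qquad\text{and}\qquad j=0\ \text{ or }\ r-\ell\le\rk E .
\]
We order $\Tc_\lambda$ so that $\infty$ is its maximum and
\[
(\ell,k,j)\preceq(\ell',k',j')\iff k\le k'\ \text{ and }\ k+j\le k'+j' .
\]
For $t=(\ell,k,j)$, set $c=c_\ell$, $W_t=\Delta_c^k\Rc_c^j$ and $\af_t=\af_{k,j}$. For $t=\infty$, set $\ell=r$, $c=e$, $W_t=\C$ and $\af_t=\af_{k_\infty,0}$, where $k_\infty$ is the least element of $\N$ greater than $N_{r-1}$. In both cases, $\pi_tp$ denotes the orthogonal projection of $\res_cp$ on $W_t$.
\end{deff}

\begin{deff}
Let $I$ be an invariant ideal. A finite type $t$ is \emph{associated} with $I$ if
\begin{equation}\label{ass}
W_t\subseteq I_c\qquad\text{and}\qquad W_t\perp (I_c)^+ .
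\end{equation}
The type $\infty$ is associated with $I$ if $I\ne0$ and all the $r$-th weights occurring in $I$ are greater than $N_{r-1}$. We denote by $\Tc_\lambda(I)$ the set of associated types.

If~\eqref{ass} holds (for $t=\infty$ it just says that $I\ne0$), we define, for $p\in I$ and $g\in Q$,
\[
|p|_{t,gc}=\chi(g)^{-N_\ell/2}\|\pi_t(p\circ g)\|,\qquad B_t(p)=\int|p|_{t,\omega}^2\,\ee^{-2\tr\xi}\dd\nu_\ell(\omega).
\]
\end{deff}

These are well defined by Proposition~\ref{conv} below. Notice that $|p|_{\infty,\omega}=|p(\omega)|$.

\begin{teo}\label{main}
Take $\lambda\in\R$.
\begin{enumerate}
\item Let $I$ be an invariant ideal, $S\subseteq\Tc_\lambda(I)$, and $B=\sum_{t\in S}\alpha_tB_t$ with $\alpha_t>0$. Then $H(I,B)$ is a strongly decent and saturated semi-Hilbert space with null space $V(I)$ and dual form $B$. The group $\Aff_0$ acts isometrically in it under $\Uc_\lambda$.
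\item Conversely, let $H$ be a strongly decent and saturated semi-Hilbert space in which $\Uc_\lambda$ induces a bounded (resp.\ isometric) representation of $\Aff_0$. Then $H$ is one of these spaces, with an equivalent (resp.\ the same) seminorm. The data $I,S$ (resp.\ $I,S,(\alpha_t)$) are unique.
\item A set $S\subseteq\Tc_\lambda$ is contained in some $\Tc_\lambda(I)$ if and only if it is an antichain. In this case one may take $I=\sum_{t\in S}\af_t$.
\end{enumerate}
\end{teo}

Set $\Ac_{\lambda,t}=H(\af_t,B_t)$. If $t=(\ell,k,0)$, then $|\Delta^kq|_{t,\omega}$ is a constant multiple of $|q(\omega)|$. In this case, and also for $t=\infty$ and $k=k_\infty$, we therefore have
\begin{equation}\label{scalar}
\Ac_{\lambda,t}=\{f\in\Hol(D):\partial_\Delta^kf\in\Ac_{\lambda+2k}\}
\end{equation}
with proportional seminorms. Here $\Ac_\mu$ has the reproducing kernel $\Delta(z+z'^*-\Phi(\zeta,\zeta'))^{-\mu}$. The spaces~\eqref{scalar} are those of~\cite{C}. The next corollary states the classification in the form used there.

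\begin{cor}\label{dense}
Let $H$ be a non-trivial strongly decent semi-Hilbert space in which $\Uc_\lambda$ induces a bounded (resp.\ isometric) representation of $\Aff_0$. Then there are an antichain $S\ne\emptyset$, numbers $\alpha_t>0$ and a closed invariant subspace $V$ such that $H$ is a dense subspace of
\[
V+\bigcap_{t\in S}\Ac_{\lambda,t},
\]
with an equivalent (resp.\ the same) seminorm. The seminorm of this space vanishes on $V$, and its square is $\sum_t\alpha_t^{-1}\|f\|_{\Ac_{\lambda,t}}^2$ on the intersection. The Hausdorff space associated with $H$ is irreducible if and only if $S$ has one element.
\end{cor}

If $E=0$, then $j=0$ for every finite type and $\Tc_\lambda$ is a chain. Thus $S$ is a singleton, and we recover~\cite[Theorem 3.23]{C}.

\begin{ex}\label{mix}
Take $Z=\C^{2\times4}$ and $\lambda=-3$. The types $(0,0,3)$ and $(1,2,0)$ are incomparable. They give an invariant space with squared seminorm
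\[
\|\partial_\Delta^2f\|_{\Ac_1}^2+|\partial_{\det\eta}^3f(e)|^2 .
\]
Its Hausdorff quotient is the sum of a representation with spectrum in $\overline{\Oc_1}$ and a character. By Theorem~\ref{main}, different orbits cannot be combined in this way on irreducible tube domains or in rank one.
\end{ex}

The proof of Theorem~\ref{main} relies on two propositions.

\subsection{The Forms $B_t$}

\begin{prop}\label{conv}
Assume~\eqref{ass}. Then $|p|_{t,\omega}$ is well defined, and for $p\in I$, $u\in\Pc$ and $g\in Q$,
\begin{equation}\label{cov}
|up|_{t,\omega}=|u(\omega)|\,|p|_{t,\omega},\qquad |p\circ g|_{t,\omega}=\chi(g)^{N_\ell/2}|p|_{t,g\omega}.
\end{equation}
The form $B_t$ is finite on $I$ if and only if $t\in\Tc_\lambda(I)$.
\end{prop}

\begin{proof}
\textsc{Step I.} We check that $\|\pi_t(p\circ h)\|=\chi(h)^{N_\ell/2}\|\pi_tp\|$ for each of the generators $h$ in (J3).
\begin{itemize}
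\item If $h\in M$, it induces an automorphism of $Z_c$ fixing $e-c$. This acts unitarily on $\Pc(Z_c)$ and preserves $W_t$, by Lemma~\ref{LS}.
\item If $h\in\exp(F_c\bx e)$, it is self-adjoint and acts on $W_t$ as the scalar $\chi(h)^{N_\ell/2}$.
\item For $v\in E_c$, we have $\pi_t\delta_vI=0$ by~\eqref{ass}.
\item The vector field $c\bx x$ takes the value $\{c,x,y\}\in Z_{1/2}(c)$ at $c+y$, and this is linear in $y$. By Lemma~\ref{Lslice}(3), it maps $I$ into $\res_c^{-1}(\mf_0I_c)\subseteq\ker\pi_t$.
\end{itemize}
Thus $|p|_{t,\omega}$ is well defined. The identities~\eqref{cov} follow from the definition and from $W_t\perp\mf_0I_c$.

\textsc{Step II.} Call $p$ \emph{$t$-null} if $|p|_{t,\omega}=0$ for all $\omega$. The $t$-null elements form a $Q$-invariant subspace. Let $d$ be the least $r$-th weight of an element of $I$ which is not $t$-null. Since $M$ permutes the frame, $d$ is also the least such $i$-th weight.

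Put $G_\xi(p)=\int|p|^2_{t,\eta+\xi}\dd\gamma_\xi(\eta)$. Write $\xi\in\Oc_\ell$ as $gc$, with $g=h\exp(\sum_{i\le\ell}x_ie_i\bx e)$ and $h\in M$. Then the $\ee^{x_i}$ are the non-zero eigenvalues of $\xi$, and their product is $\chi(g)$. The polynomial $p\circ h$ stays bounded in a finite-dimensional space. Splitting it into weight vectors, we get
\begin{equation}\label{est}
G_\xi(p)=\chi(g)^{-N_\ell}G_c(p\circ g)\le C\chi(g)^{d-N_\ell}(1+|\xi|)^C ,
\end{equation}
with $C$ depending on $p$.

\textsc{Step III.} Let $t$ be finite, and let $p$ have $r$-th weight $d$ and not be $t$-null. The map $g\mapsto\pi_t(p\circ g)$ is real analytic on $Q$. By (J2) and Step I, $\pi_t(p\circ\exp(v\bx c))\ne0$ for some $v\in Z_c^\perp$. Since $c\in Z_0(e_r)$, composition with $\exp(v\bx c)$ produces only components of $r$-th weight at most $d$. On the other hand, $W_t$ has $r$-th weight $N_\ell$. Hence $d\ge N_\ell$. By~\eqref{est}, $G_\xi$ has polynomial growth, so $B_t$ is finite.

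\textsc{Step IV.} Let $t=\infty$. If $d>N_{r-1}$, then $B_t$ is finite by~\eqref{est}, because the gamma integral $\int_\Omega\Delta^{\mu-m/r}\ee^{-\tr\xi}\dd\xi$ converges for $\mu>m/r-1$.

Conversely, take $p$ of $r$-th weight $d$ which is not $t$-null, and now let $c=c_{r-1}$. Use the coordinates
\[
\xi=\exp(x\bx c)(\xi_1+se_r)=\exp(x\bx c)\xi_1+se_r
\]
on $\Omega$, where $x\in F\cap Z_{1/2}(c)$, $\xi_1$ lies in the cone of $Z_1(c)$, and $s>0$. Their Jacobian does not depend on $s$, and $\Delta(\xi)=s\Delta(\xi_1+e_r)$. Since $x\bx c$ strictly lowers the $r$-th weight, $p\circ\exp(x\bx c)-p$ is $t$-null. Hence $G_\xi(p)=s^dG_{\xi_1+e_r}(p)$. Thus $B_t(p)$ is a positive, possibly infinite, multiple of $\int_0^\infty s^{d+\lambda-m/r}\ee^{-2s}\dd s$. It can be finite only if $d>N_{r-1}$.
\end{proof}

\begin{prop}\label{anti}
Let $I$ be an invariant ideal.
\begin{enumerate}
\item If $t\not\preceq t'$, then $\pi_{t'}\af_t=0$.
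\item If $S$ is an antichain, then $S\subseteq\Tc_\lambda(\sum_{t\in S}\af_t)$.
\item $\Tc_\lambda(I)$ is an antichain.
\item For every $t\in\Tc_\lambda(I)$ there is $p_t\in I\cap\af_t$ such that $B_t(p_t)>0$ and $B_{t'}(p_t)=0$ for all other $t'\in\Tc_\lambda(I)$.
\end{enumerate}
\end{prop}

\begin{proof}
Assertion (1) is Lemma~\ref{La}(2), applied on the slice of $t'$; notice that $k_\infty>k'$ for every finite type $(\ell',k',j')$. Assertion (2) follows from (1) and Lemma~\ref{La}(1) if $\infty\notin S$. If $S=\{\infty\}$, it holds because the weights in $\af_\infty$ are at least $2k_\infty>N_{r-1}$.

(3) Suppose that $t=(\ell,k,j)\prec t'$, and that both types are associated with $I$. If $t'=\infty$, then the inclusion $W_t\subseteq I_{c_\ell}$ shows that the $r$-th weight $N_\ell\le N_{r-1}$ occurs in $I$, a contradiction.

If $t'=(\ell',k',j')$, then $2k+j<2k'+j'$, so $\ell<\ell'$. By Lemma~\ref{La}(1), $I_{c_\ell}$ contains the ideal $\af_{k,j}$ of $Z_{c_\ell}$. Restricting further, $I_{c_{\ell'}}$ contains the ideal $\af_{k,j}$ of $Z_{c_{\ell'}}$. Lemma~\ref{La}(3) applies to the latter, by the last assertion of Lemma~\ref{LS}. It gives $W_{t'}\subseteq(I_{c_{\ell'}})^+$, contrary to~\eqref{ass}.

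(4) We have $(\af_t)_c\subseteq I_c$. By Lemma~\ref{Lslice}(2), $u\af_t\subseteq I$ for some $u$ with $u(c)\ne0$. Take $q\in\af_t$ with $\pi_tq\ne0$, and set $p_t=uq$. Then $\pi_tp_t=u(c)\pi_tq\ne0$, so $B_t(p_t)>0$ by continuity. The other forms vanish on $I\cap\af_t$, by (1) and (3).
\end{proof}

This proves Theorem~\ref{main}(3).

\subsection{Existence}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
For each $t\in S$, choose a Borel section $\omega\mapsto g_\omega$ of the map $Q\to Qc$. For $p\in I$ and $w\in D$, define a function $\kappa_{p,w}$ on the disjoint union of these orbits by
\[
\kappa_{p,w}(t,\omega)=\ee^{-(\omega|w)}\chi(g_\omega)^{-N_\ell/2}\pi_t(p\circ g_\omega)\in W_t .
\]
We use the norm of $\bigoplus_{t\in S}L^2(\alpha_t\nu_\ell;W_t)$, so that $\|\kappa_{p,e}\|^2=B(p)<\infty$. By~\eqref{nu} and~\eqref{cov}, if $\phi\in\Aff_0$ has linear part $g$, then the substitution
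\begin{equation}\label{subst}
\kappa_{p,w}\mapsto\chi(\phi)^{\lambda/2}\kappa_{p\circ g^*,\phi(w)}
\end{equation}
preserves all norms and scalar products. By transitivity, $\|\kappa_{p,w}\|$ is finite and locally bounded in $w$.

Let $\mathcal H$ be the closed span of the $\kappa_{p,w}$. For $\varphi\in\mathcal H$, the functions $f_p(w)=\langle\varphi|\kappa_{p,w}\rangle$ are holomorphic. Since $\kappa_{qp,w}=q(\omega)\kappa_{p,w}$, they satisfy $\partial_qf_p=f_{qp}$ for $q\in\Pc$.

By the Ehrenpreis--Malgrange theorem~\cite[\S7.6]{H}, on a convex open set every constant coefficient system with smooth data satisfying the algebraic compatibility conditions has a smooth solution. We apply it to generators of $I$ together with the Cauchy--Riemann equations. It gives $f\in\Hol(D)$, unique modulo $V(I)$, such that $\partial_pf=f_p$ for all $p\in I$.

The resulting map $\mathcal H\to\Hol(D)/V(I)$ is injective, and it is continuous by the closed graph theorem. The inverse image in $\Hol(D)$ of its range, with the seminorm of $\mathcal H$, is therefore strongly decent and saturated. Its null space is $V(I)$ and its dual form is $B$, so it equals $H(I,B)$ by~\eqref{HB}. Finally,~\eqref{subst} defines a unitary operator of $\mathcal H$, whose adjoint corresponds to $\Uc_\lambda(\phi^{-1})$ by~\eqref{chain}.
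\end{proof}

\subsection{Completeness of the List}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Lemma~\ref{LV}, the null space of $H$ is $V(I)$ for a unique invariant ideal $I$. Averaging the scalar product with an invariant mean on the nilpotent group $\Nc$, we may assume that $\Nc$ acts isometrically. This changes nothing in the isometric case.

We write $\asymp$ for two-sided estimates with constants depending only on $H$. In the isometric case they are all equalities. By~\eqref{chain}, the adjoint of $\Uc_\lambda(\phi^{-1})$ acts on the vectors $\kappa_{p,w}$ of $H$ as in~\eqref{subst}.

\textsc{Step I.} For $z,z'\in\Omega+iF$, the positive kernel $\langle\kappa_{p,z}|\kappa_{p,z'}\rangle$ is invariant under $iF$. By Bochner's theorem, holomorphy and polarization, there are unique Radon measures $\mu_{p,q}$ on $F$ such that
\[
\langle\kappa_{p,z}|\kappa_{q,z'}\rangle=\int\ee^{-(\xi|z)-(z'|\xi)}\dd\mu_{p,q}(\xi).
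\]
They are sesquilinear in $p,q\in I$, and $\mu_p=\mu_{p,p}\ge0$. We claim that, for $x\in F$, $v\in E$ and $g\in L$,
\begin{equation}\label{mu}
\mu_{u_xp,q}=(\xi|x)\mu_{p,q},\qquad \mu_{\delta_vp,q}=\mu_{p,u_vq},\qquad \chi(g)^\lambda g_\#\mu_{p\circ g}\asymp\mu_p .
\end{equation}

The first relation follows from $\kappa_{u_xp,w}=-\frac{\mathrm d}{\mathrm ds}\big|_0\kappa_{p,w+sx}$, which holds for all $x\in Z$. For the second, differentiate~\eqref{subst} along the one-parameter subgroup of $\Nc$ defined by $v$. We find that $\kappa_{p,z}\mapsto\kappa_{\delta_vp-u_vp,z}$ is skew-symmetric, and we take the part of this identity which is complex linear in $v$. For the third, apply~\eqref{subst} with $\phi=g^*$ to finite sums $\sum_ia_i\kappa_{p,z_i}$, and use the density of trigonometric polynomials in $L^2$ of a finite measure.

The measures are supported in $\overline\Omega$. Indeed, we may assume that $p$ is homogeneous under the dilations $\exp(se\bx e)$. Suppose that $\mu_p(X)>0$ for a compact set $X$ on which $(\xi|y)<-1$, where $y\in\Omega$. By~\eqref{mu}, $\mu_p(sX)$ is bounded below by a constant times a power of $s$. This contradicts the integrability of $\ee^{-2(\xi|y)}$ as $s\to\infty$.

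\textsc{Step II.} Fix $\ell$, and write $c=c_\ell$ and $N=N_\ell$. If $(p_i)$ is a basis of a finite-dimensional $L$-invariant subspace of $I$, then $\sum_i\mu_{p_i}$ is quasi-invariant under $L$, by~\eqref{mu}. Its restriction to $\Oc_\ell$ is therefore zero or equivalent to $\sigma_\ell$. As $I$ has countable dimension, there is a measurable family of positive semi-definite forms $G_\xi$ on $I$ such that $\mu_{p,q}=G_\xi(p,q)\sigma_\ell$ on $\Oc_\ell$. Put
\[
\Gamma_g(p)=\chi(g)^NG_{gc}(p\circ g^{-1}),\qquad g\in L .
\]
By~\eqref{mu}, for almost every $g$ the form $\Gamma=\Gamma_g$ satisfies
\begin{equation}\label{Gam}
\Gamma(u_xp,q)=(c|x)\Gamma(p,q),\qquad\Gamma(\delta_vp,q)=\Gamma(p,u_vq)\qquad(x\in F,\ v\in E).
\end{equation}
Moreover, for every $g'\in L$ we have $\Gamma_{g'g}\asymp\Gamma_g$ for almost every $g$. By Fubini's theorem, there is a form $\Gamma$ satisfying~\eqref{Gam} such that $\Gamma_g\asymp\Gamma$ for almost every $g$. If $h\in L$ fixes $c$, then $\Gamma_{gh}(p\circ h)=\chi(h)^N\Gamma_g(p)$. Hence
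\begin{equation}\label{little}
\Gamma(p\circ h)\asymp\chi(h)^N\Gamma(p)\qquad(h\in L,\ hc=c).
\end{equation}

\textsc{Step III.} Let $Y$ be the quotient of $I$ by the kernel of $\Gamma$. By~\eqref{Gam}, the operators $\delta_v$ and $u_v$, $v\in E$, act on $Y$ and are adjoint to each other. They satisfy $[\delta_v,u_{v'}]=(R(c)v|v')$, and $\delta_v$ is locally nilpotent. If $v\in E_c$, then $\delta_v$ commutes with its adjoint, so $\delta_v=u_v=0$ on $Y$.

For an orthonormal basis of $E\ominus E_c$, the corresponding operators satisfy the canonical commutation relations. Every element of $Y$ is thus a finite orthogonal sum $\sum_\beta u^\beta y_\beta$, with $y_\beta$ in the joint kernel $Y_0$ of the $\delta_v$. Here $Y_0$ is the orthogonal complement of $\sum_vu_vY$. Setting
\[
\Gamma^0(p)=\inf\Big\{\Gamma(p+q):q\in\sum_{v\in E}u_vI\Big\},
\]
we obtain
\begin{equation}\label{fock}
\Gamma(p)=\sum_\beta\frac{\Gamma^0(\delta^\beta p)}{\beta!}=\int\Gamma^0(p\circ\tau_v)\dd\gamma_c(v).
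\end{equation}
The hermitian form $\Gamma^0$ vanishes on $\mf_cI$ and on $\delta_vI$ for $v\in E_c$. It also satisfies~\eqref{little}, since $\sum_vu_vI$ is $L$-invariant.

\textsc{Step IV.} By Lemma~\ref{Lslice}(1), $\Gamma^0=b\circ\res_c$ for a form $b$ on $I_c$ which vanishes on $(I_c)^+$. If $\ell=r$, this says that $\Gamma^0(p)=\alpha_\infty|p(e)|^2$ with $\alpha_\infty\ge0$.

Let $\ell<r$. By (J1), $b(q\circ h)\asymp\chi(h)^Nb(q)$ for $h\in L_c$. Let $W$ be the Fischer orthogonal complement in $I_c$ of the kernel of $b$. It is $L_c$-invariant, and it is finite-dimensional because $\mf_0I_c$ has finite codimension in $I_c$. For $x\in F_c$, composition with $\exp(sx\bx e)$, multiplied by $\ee^{-sN\tr x/2}$, is a bounded one-parameter group of Fischer self-adjoint operators on $W$. It is therefore trivial, that is, $W\subseteq\Sc_N(Z_c)$.

By Lemma~\ref{LS}, $W=\bigoplus_{t\in S_\ell}W_t$ for a set $S_\ell$ of types of the form $(\ell,k,j)$. These satisfy~\eqref{ass} by construction. Since $b$ is definite on $W$,
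\[
\Gamma^0(p)\asymp\sum_{t\in S_\ell}\alpha_t\|\pi_tp\|^2
\]
for suitable $\alpha_t>0$. In the isometric case, equality is obtained from Schur's lemma and Lemma~\ref{LS}.

\textsc{Step V.} Let $S$ be the union of the $S_\ell$, together with $\infty$ if $\alpha_\infty>0$. By Step II,~\eqref{fock} and Step IV, for almost every $\xi\in\Oc_\ell$,
\[
G_\xi(p)\asymp\sum_t\alpha_t\int|p|^2_{t,\eta+\xi}\dd\gamma_\xi(\eta),
\]
the sum being over the $t\in S$ attached to $\Oc_\ell$. Consequently,
\[
B_H(p)=\int\ee^{-2\tr\xi}\dd\mu_p(\xi)\asymp\sum_{t\in S}\alpha_tB_t(p).
\]
In particular, these $B_t$ are finite on $I$, so $S\subseteq\Tc_\lambda(I)$ by Proposition~\ref{conv}. The first assertion follows from~\eqref{HB}. Uniqueness follows by evaluating dual forms at the polynomials $p_t$ of Proposition~\ref{anti}(4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dense}]
After saturating and renorming, we may assume that $H=H(I,B)$, with $B=\sum_{t\in S}\alpha_tB_t$. Let $H_1\supseteq V(I)$ be a closed invariant subspace of $H$. By Theorem~\ref{main}, its dual form is $B_1=\sum_t\beta_tB_t$ with $\beta_t\ge0$. Since $B_1\le B$, evaluation at $p_t$ gives $\beta_t=0$ for $t\notin S$.

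If $S$ is a singleton, it follows that $H_1=V(I)$ or $H_1=H$. If $t,t'\in S$ are distinct, then $H\cap V(I\cap\af_t)$ is a proper closed invariant subspace containing $H(I,B_{t'})$. This proves the assertion on irreducibility.

Now set $\af_S=\sum_{t\in S}\af_t$ and $J=I\cap\af_S$, and take $H_1=H\cap V(J)$. Then $B_1$ vanishes on $J$, which contains the $p_t$ with $t\in S$. Hence $B_1=0$, which means that $J$ is $B$-dense in $I$. The same argument, applied to $H(\af_S,B)$ with the same $p_t$, shows that $J$ is $B$-dense in $\af_S$. By the Riesz representation theorem,
\[
H(I,B)+V(J)=H(J,B)=H(\af_S,B)+V(J),
\]
with the same seminorms. Finally, Proposition~\ref{anti}(1) gives $B(\sum_tq_t)=\sum_t\alpha_tB_t(q_t)$ for $q_t\in\af_t$. Thus $H(\af_S,B)=\bigcap_{t\in S}\Ac_{\lambda,t}$, with the stated seminorm.
\end{proof}

\subsection{Reducible Domains}\label{sred}
Let $D=D_1\times\dots\times D_n$ with irreducible factors, so that $\Aff_0$ is the product of the corresponding groups. For $\lambda\in\R^n$, replace $\chi^\lambda$ by $\prod_i\chi_i^{\lambda_i}$, and give $\Tc_\lambda=\prod_i\Tc_{\lambda_i}$ the product order. Define $c$, $W_t$, $\af_t$, $\nu_\ell$ and $\chi^{N_\ell}$ factor by factor.

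We say that $t$ is associated with $I$ if~\eqref{ass} holds and the following is true whenever $t_i=\infty$: every element of $I$ whose last weight in the $i$-th factor is at most $m_i/r_i-1-\lambda_i$ is $t$-null.

\begin{teo}\label{red}
With these definitions, Theorem~\ref{main} and Corollary~\ref{dense} hold on every symmetric Siegel domain.
\end{teo}

\begin{proof}
Lemmas~\ref{Lslice} and~\ref{LV} do not use irreducibility. The space in Lemma~\ref{LS} is the tensor product of those of the factors, and Lemma~\ref{La} applies to each factor. In Proposition~\ref{conv}, one applies Step III to the factors with $t_i$ finite and Step IV to the others.

Parts (1), (2) and (4) of Proposition~\ref{anti} are proved as before. Indeed, if $t\not\preceq t'$, then $t_i\not\preceq t_i'$ for some $i$, and so $\pi_{t'}\af_t=0$.

For part (3), let $t\prec t'$ be associated with $I$, with base points $c$ and $c'$. As before, $I_c\supseteq(\af_t)_c$, and hence $I_{c'}\supseteq(\af_t)_{c'}$. If $t_i\prec t_i'\ne\infty$ for some $i$, then Lemma~\ref{La}(3) gives $W_{t'}\subseteq(I_{c'})^+$, a contradiction.

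Otherwise $t'_i=\infty$ whenever $t_i\ne t_i'$. Fix such an $i$, and lift a non-zero element $\bigotimes_hq_h$ of $W_t$ to some $p\in I$ whose last weight in the $i$-th factor is $N_{\ell_i}\le m_i/r_i-1-\lambda_i$. No $q_h$ vanishes identically on the set $E_c+\Omega_c$ of its factor. By (J1), $\pi_{t'}(p\circ g)\ne0$ for some $g\in Q$. Thus $p$ is not $t'$-null, again a contradiction.

The proofs of Theorem~\ref{main} and Corollary~\ref{dense} use only these statements, and apply unchanged.
\end{proof}

\section{M\"obius-Invariant Spaces}\label{s4}

Let $D$ be irreducible again. We recall~\cite[Theorems 4.3 and 4.8]{C}. A non-trivial strongly decent and saturated semi-Hilbert space in which $U_\lambda$ is bounded is, up to equivalent seminorms, either $\Ac_\lambda$ or a certain space $H_\lambda$. The latter exists when $N=m/r-1-\lambda\in\N$. It is $U_\lambda$-invariant with its seminorm, and $\partial_\Delta^{N+1}$ induces a non-zero continuous map $H_\lambda\to\Ac_{2m/r-\lambda}$. If $E=0$, then $H_\lambda=\Ac_{\lambda,\infty}$; see also~\cite{G}.

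The next result settles the question discussed after~\cite[Theorem 4.8]{C}. For $r=1$, see~\cite{AMPS,CP}.

\begin{teo}\label{mob}
Assume that $N=m/r-1-\lambda\in\N$. Then $H_\lambda=H(\Ic^{N+1},B_\infty)$, with a proportional seminorm. Explicitly, $f\in H_\lambda$ if and only if there is $\varphi\in L^2(\nu_r)$ such that
\[
\partial_pf(w)=\int\overline{p(\omega)}\,\varphi(\omega)\,\ee^{-(w|\omega)}\dd\nu_r(\omega)\qquad(p\in\Qc^{N+1},\ w\in D).
\]
The seminorm of $H_\lambda$ is a multiple of $\|\partial_\Delta^{N+1}f\|_{\Ac_{2m/r-\lambda}}$, and $\Aff_0$ acts irreducibly on the associated Hausdorff space.
\end{teo}

\begin{proof}
Let $I$ and $S$ be given by Theorem~\ref{main}. Here $k_\infty=N+1$. Since $\partial_\Delta^{N+1}$ is continuous and non-zero on $H_\lambda$, we have $\af_\infty\subseteq I$, and the dual form does not vanish on $\af_\infty$. By Proposition~\ref{anti}(1), $\infty\in S$, so $S=\{\infty\}$. The last sentence of the statement follows from~\eqref{scalar} and the proof of Corollary~\ref{dense}, in which $J=\af_\infty$.

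It remains to identify $I$ when $E\ne0$. The complexified Lie algebra of $G_0$ contains the linear vector fields $x\bx y$ (cf.~\cite{L}), and their multipliers under $U_\lambda$ are constant. As $V(I)$ is closed and $U_\lambda$-invariant, $I$ is $K$-invariant. Thus $I$ is a sum of spaces $\Pc_{\mathbf s}$, and it contains $\Ic^{N+1}$.

Conversely, let $\Pc_{\mathbf s}\subseteq I$. Choose a unit vector $e_r'\in E_{c_{r-1}}$. The conical polynomial of the frame $e_1,\dots,e_{r-1},e_r'$ belongs to $\Pc_{\mathbf s}$. It has $r$-th weight $s_r$, because $e_r\bx e_r$ annihilates $e_1,\dots,e_{r-1}$ and multiplies $e_r'$ by $\frac12$. Since $\infty\in\Tc_\lambda(I)$, we get $s_r>N$. Hence $\Delta^{N+1}$ divides $\Delta^{\mathbf s}$, and $\Pc_{\mathbf s}\subseteq\Ic^{N+1}$.

The integral formula is the one used in the proof of Theorem~\ref{main}(1), written for the generators of $\Ic^{N+1}$.
\end{proof}

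\section{Decency and Strong Decency}\label{s5}

We first show that Theorem~\ref{main} fails for decent spaces.

\begin{prop}
On the half-plane there is an $\Aff_0$-$\Uc_0$-invariant Hilbert space, with invariant norm, which is decent but not strongly decent.
\end{prop}

\begin{proof}
Let $H_0$ be the Dirichlet space of $\{\operatorname{Re}z>0\}$. For $f\in H_0$, the mean value inequality gives $f'(z)\operatorname{Re}z\to0$ as $\operatorname{Re}z\to\infty$. Hence $f(\phi(y))-f(y)\to0$ as $y\to+\infty$, for every $\phi\in\Aff_0$. So $1$ is not a finite sum of functions $f\circ\phi-f$, and there is an invariant linear functional $\Lambda$ on $H_0$ with $\Lambda(1)=1$.

The norm $(\int|f'|^2+|\Lambda f|^2)^{1/2}$ is complete and invariant, and $f\mapsto f'(1)$ is continuous for it. The constants form a closed invariant subspace. Since $\Tc_0$ is a chain, Corollary~\ref{dense} shows that the space is not strongly decent.
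\end{proof}

In rank one, M\"obius invariance makes both strong decency and saturation automatic. In particular, $H_\lambda$ then has no proper complete dense invariant subspace, which answers a question in the introduction of~\cite{CP}. The use of small denominators below goes back to Meisters~\cite{M}.

\begin{prop}
Let $r=1$, and let $H$ be a decent semi-Hilbert space in which $U_\lambda$ induces a bounded ray representation of $G_0$. Then $H$ is $\Ac_\lambda$ or $H_\lambda$, with an equivalent seminorm.
\end{prop}

\begin{proof}
Let $V$ be the common kernel of the elements of $\Hol(D)'$ which are continuous on $H$. Give $H+V$ the seminorm of $H/(H\cap V)$. By the closed graph theorem, this non-trivial space is strongly decent and saturated. By the result recalled in Section~\ref{s4}, either $V=0$ and $H=\Ac_\lambda$, or $\lambda=-N$ and $H+V=H_\lambda$, with null space $V$.

In the second case we pass to the ball. There $V$ is the irreducible space of polynomials of degree at most $N$, and $H_\lambda$ contains the invariant space $X$ of functions holomorphic near the closed ball (cf.~\cite[Subsection 4.2]{C}).

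We claim that every invariant subspace $H_1$ with $H_1+V=H_\lambda$ contains $V$. Put $\vartheta=\ee^{2\pi i\sqrt2}$, $\rho f=f(\vartheta\,\cdot\,)$ and $T=\prod_{k=0}^N(\rho-\vartheta^k)$. Since $TV=0$, we have $TX\subseteq H_1$. Since $|\vartheta^n-\vartheta^k|\ge C/n$ for $n>N\ge k$, the space $TX$ consists of all the elements of $X$ vanishing to order $>N$ at $0$. Thus $X=V\oplus TX$, and $TX$ is not invariant. Hence $H_1\cap V\ne0$, and the claim follows.

In particular, $H=H_\lambda$ as a set. If the seminorm of $H$ vanishes on $V$, we are done. Otherwise $H$ is Hausdorff, and the finite-dimensional representation $V$ is bounded, which forces $N=0$. The Ryll-Nardzewski theorem then gives an invariant continuous functional on $H$ with value $1$ at the constant $1$. Its kernel contradicts the claim.
\end{proof}

\begin{prop}
Let $r\ge2$ and $m/r\in\N$. There is a decent semi-Hilbert space which is $G_0$-$U_0$-invariant with its seminorm and is not strongly decent.
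\end{prop}

\begin{proof}
Let $V$ be the null space of $H_0$. Let $X$ be the invariant space of holomorphic functions growing at most exponentially in the Bergman distance. In the bounded realization, every element of $H_0$ is square-integrable modulo $V$ (cf.~\cite[Subsection 4.2]{C}). Hence $(H_0\cap X)+V=H_0$.

Let $h_1(w)=(w|e_1)$. Since $\Qc$ vanishes on $\C e_1$, Theorem~\ref{mob} gives $\ee^{h_1^2}\in V$. Hence $\ee^{h^2}\in V$ for every $h$ in the orbit $h_1\circ G_0$. We claim that these exponentials are linearly independent modulo $X$.

By invariance, it suffices to consider $f=\sum_ia_i\ee^{h_i^2}$ with distinct $h_1,\dots,h_n$ in the orbit and all $a_i\ne0$. The rational functions $h_i^2$ all map $D$ onto $\C\setminus(-\infty,0]$, so their differences are not constant. Choose $w\in D$ and $y\in\Omega$ so that these differences remain non-constant on the line $w+sy$. On this line $h_i$ has positive real part for $\operatorname{Re}s>0$. Thus $h_i=\alpha_is+\beta_i+O(1/s)$, with $\alpha_i\ge0$ and $\alpha_1>0$. Grouping terms,
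\[
f(w+sy)=\sum\ee^{\alpha^2s^2+2\alpha\beta s}A_{\alpha,\beta}(s),
\]
with distinct exponents and with $A_{\alpha,\beta}$ holomorphic at infinity. No $A_{\alpha,\beta}$ is zero, because exponentials of rational functions with non-constant differences are linearly independent.

Keep the terms with the largest $\alpha$, then those with the largest $\operatorname{Re}\beta$, then those with the least order $k$ of vanishing at infinity. As $s\to+\infty$ we get
\[
f(w+sy)=\ee^{\alpha^2s^2+2\alpha s\operatorname{Re}\beta}s^{-k}(P(s)+o(1)),
\]
with $\alpha>0$ and a non-zero trigonometric sum $P$. The Bergman distance from $w$ to $w+sy$ is $O(\log s)$, so $f\notin X$. This proves the claim.

Let $H$ be the direct sum of $H_0\cap X$ and the span of the $\ee^{h^2}$, with
\[
\Big\|f+\sum_ia_i\ee^{h_i^2}\Big\|^2=\|f\|_{H_0}^2+\Big|\sum_ia_i\Big|^2 .
\]
This space is complete and invariant with its seminorm. It is decent, since $f\mapsto\partial_\Delta^{m/r}f(e)$ is continuous on it. Its Hausdorff quotient $(H_0/V)\oplus\C$ is reducible. If $H$ were strongly decent, its saturation would be $\Ac_0=\C$ or $H_0$, and both have irreducible Hausdorff quotients.
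\end{proof}

We have not determined all the pairs $(D,\lambda)$ with $r\ge2$ for which decency suffices under M\"obius invariance.

\end{document}
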